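\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=2.3cm, right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{Rk}{Remark}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Frobenius splitting and Calabi--Yau type]{Frobenius splitting of the reductions\\ of a variety of Calabi--Yau type}
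\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal complex projective variety of Calabi--Yau type.
It is conjectured that the reduction of $X$ modulo $p$ is globally $F$-split for infinitely many $p$.
We prove this for every surface, which gives the converse of a theorem of Gongyo and Takagi.
We also prove it for threefolds, except in the klt case with $\kappa(-K_X)=0$, and in every dimension in the klt case with $\kappa(-K_X)\geq\dim X-2$.
Using good minimal models, we reduce the general conjecture and its local analogue to varieties with trivial canonical class.
The main step shows that, for large $p$, the generic fibre of an anticanonical fibration is the only obstruction to splitting the total space.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a normal projective variety over $\CC$.
It is of \emph{Calabi--Yau type} if there is an effective $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is log canonical (lc) and $K_X+\Delta\sim_\Q0$.
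Choose a model of $X$ over a finitely generated subring $\Lambda$ of $\CC$.
Each closed point $\mu\in\Spec\Lambda$ gives a variety $X_\mu$ over a finite field.
We say that $X_\mu$ is \emph{globally $F$-split} if the Frobenius map $\OO_{X_\mu}\to F_*\OO_{X_\mu}$ splits, and that $X$ is of \emph{dense globally $F$-split type} if this happens for a Zariski dense set of $\mu$.
This article concerns the conjecture that Calabi--Yau type implies dense globally $F$-split type.

The conjecture is the global form of the expected correspondence between log canonical and $F$-pure singularities (see \cite{HW,SS}).
Its Fano counterpart is known: building on work of Hara \cite{Hara} and of Mehta and Srinivas \cite{MeS}, Schwede and Smith showed that varieties of Fano type are globally $F$-regular modulo all large primes \cite[Th.~5.1]{SS}.
In the Calabi--Yau case the answer depends on the arithmetic of $p$, as elliptic curves show.
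By a theorem of Takagi \cite{Tak}, applied to a cone over $X$, the conjecture would follow from the weak ordinarity conjecture of Musta\c{t}\u{a} and Srinivas \cite{MuS}, which is open already for curves.

Gongyo and Takagi proved that a surface of dense globally $F$-split type is of Calabi--Yau type.
They point out in \cite[Sec.~5]{GT} that the converse is open, and that it is known for klt surfaces with $K_X\sim_\Q0$ by \cite{FT}.
The difficulty comes from the boundary.
To split a given pair $(X,\Delta)$ one has to control Frobenius on a cyclic cover of $X$ branched along $\Delta$.
This cover can have large geometric genus, and the known results on ordinary primes do not reach it.
We avoid this cover by letting the moving part of the boundary depend on $p$.

Our main result is the following. Here $\kappa(-K_X)$ is the Iitaka dimension of the Weil divisor $-K_X$.

\begin{theo}\label{Th_main}
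Let $(X,\Delta)$ be a projective lc pair with $K_X+\Delta\sim_\Q0$. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\dim X\leq2$;
\item $\dim X=3$, and either $(X,\Delta)$ is not klt or $\kappa(-K_X)>0$;
\item $(X,\Delta)$ is klt and $\kappa(-K_X)\geq\dim X-2$.
\end{enumerate}
Then $X$ is of dense globally $F$-split type.
\end{theo}

Together with \cite[Th.~1.1]{GT} this settles the question in dimension two.

\begin{cor}
A normal complex projective surface is of Calabi--Yau type if and only if it is of dense globally $F$-split type.
\end{cor}

Theorem~\ref{Th_main} comes from a reduction to varieties with trivial canonical class, which also applies to singularities.
To treat both cases at once, let $X\to T$ be a contraction onto an affine variety and let $t\in T$ be a closed point.
The global case is $T=\{t\}$ and the local case is $X=T$.
Let $(X,\Delta)$ be lc with $K_X+\Delta\sim_\Q0$.
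A \emph{stratum} of a dlt pair is an lc centre or the whole variety.
The \emph{coregularity} of $(X,\Delta)$ over $t$ is the least dimension of a stratum of a dlt model whose image in $T$ contains $t$.
The numbers $1$ and $1-1/m$, for integers $m\geq1$, are called \emph{standard coefficients}.
Finally, a projective variety $V$ of dimension $e$ in characteristic $p$ with $h^e(V,\OO_V)=1$ is \emph{weakly ordinary} if Frobenius is non-zero on $H^e(V,\OO_V)$.

\begin{theo}\label{Th_reduction}
Let $X\to T\ni t$ and $\Delta$ be as above, and let $0\leq B\leq\Delta$ have standard coefficients.
Assume that good minimal models exist in dimension $\dim X$.
Then there are an integer $N\geq1$ and a projective variety $V$ with canonical singularities and $K_V\sim0$ such that:
\begin{enumerate}[label=(\roman*)]
\item for general $\mu$ of residue characteristic $p\equiv1\pmod N$, if $V_\mu$ is weakly ordinary then $(X_\mu,B_\mu)$ is $F$-split over a neighbourhood of $t_\mu$;
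\item $\dim V$ is at most the coregularity of $(X,\Delta)$ over $t$;
\item if $T$ is a point and $(X,\Delta)$ is klt, then $\dim V=\dim X-\kappa(-K_X-B)$.
\end{enumerate}
\end{theo}

The assumption means that a $\Q$-factorial dlt pair of dimension $\dim X$, projective over $T$, whose log canonical divisor is $\Q$-linearly equivalent to an effective divisor, has a good minimal model over $T$.
It is used for a single auxiliary pair.
It is classical in dimension at most three \cite{KMM}, and it holds for projective klt pairs of dimension $n$ and Kodaira dimension at least $n-3$ \cite{Fil}.
Theorem~\ref{Th_main} needs only these two cases.
In general it is proved in the recent preprints \cite{OAI} and \cite[Th.~1.1]{HJL}, on which the next corollary relies from dimension four on.

\begin{cor}\label{Cor_general}
Assume that good minimal models exist.
\begin{enumerate}[label=(\roman*)]
\item In the setting of Theorem~\ref{Th_reduction}, if the coregularity is at most $2$, then $(X_\mu,B_\mu)$ is $F$-split over a neighbourhood of $t_\mu$ for a dense set of $\mu$.
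\item The following statements, each taken in all dimensions, are equivalent:
\begin{itemize}
\item every projective variety with canonical singularities and trivial canonical class has a dense set of weakly ordinary reductions;
\item every variety of Calabi--Yau type is of dense globally $F$-split type;
\item every normal singularity which is lc for some boundary has a dense set of $F$-pure reductions.
\end{itemize}
\end{enumerate}
\end{cor}

The closest earlier result is due to Fujino and Takagi \cite{FT}.
They obtained such a reduction for $\Q$-Gorenstein lc singularities which are klt outside one point.
In their situation the minimal strata are themselves Calabi--Yau, and no boundary has to be chosen.
In ours a minimal stratum is only fibred in Calabi--Yau varieties, and a splitting has to be carried from the generic fibre to the total space.

This is the second main point of the article. It is proved in Theorem~\ref{Th_key}, and in the smooth case it reads as follows.

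\begin{theo}\label{Th_semiample}
Let $X$ be a smooth projective variety with $-K_X$ semiample, and let $f:X\to Z$ be the associated contraction.
For general $\mu$, the variety $X_\mu$ is globally $F$-split if and only if the geometric generic fibre of $f_\mu$ is globally $F$-split.
\end{theo}

The idea is to solve an equation $C(u\omega)=\omega$, where $C$ is the Cartier operator, $\omega$ is a volume form and $u$ is a function on the base with prescribed poles.
The theorem of Deligne and Illusie gives a solution in de Rham cohomology, with pole orders that fall below the prescribed ones by a positive multiple of $p$.
We then bring this solution to the form $u\omega$ by differential operators defined in characteristic zero.
These increase the pole orders by a bounded amount only.

Section~\ref{Sec_Ogus} recalls the arithmetic input, which compares a congruence given by Chebotarev's theorem with the Weil bound.
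Theorems~\ref{Th_main} and~\ref{Th_reduction} are proved in Section~\ref{Sec_main}, and Theorem~\ref{Th_semiample} in Section~\ref{Sec_semiample}.
Section~\ref{Sec_remarks} gives an example and describes the cases that remain open.

\bigskip

\noindent\emph{Notations.}
We follow \cite{KM,KolB} for singularities of pairs.
A contraction is a projective surjective morphism of normal varieties with connected fibres.
The ring $\Lambda$ is taken smooth over $\Z$, and it is enlarged whenever finitely many new objects have to be spread out.
``For general $\mu$'' means for all closed points of $\Spec\Lambda$ after such an enlargement.
The residue field of $\mu$ is $\F$ and its characteristic is $p$, so we may always suppose $p$ large.
We often drop the index $\mu$ from divisors and forms.

We write $C$ for the Cartier operator on rational forms of top degree in characteristic $p$.
It is additive, satisfies $C(y^p\eta)=yC(\eta)$ and kills exact forms.
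It commutes with finite separable extensions of the function field and with logarithmic residues.
If $\theta=y\alpha^{1-p}$, where $y$ is a rational function and $\alpha$ a non-zero rational top form, we put
$$\varphi_\theta(x)=C(xy\alpha)/\alpha.$$
This depends only on $\theta$.
On a normal variety, $\varphi_\theta$ defines a map $F_*\OO(\lceil(p-1)B\rceil)\to\OO$ exactly when $\dv\theta\geq(p-1)B$ (see \cite[Sec.~1.3]{BK}).
The conclusion of Theorem~\ref{Th_reduction}(i) means that, after shrinking $T$, there is such a $\theta$ on $X_\mu$ for which $\varphi_\theta(1)\in\OO(T_\mu)$ does not vanish at $t_\mu$.
For $B=0$ this is global $F$-splitting when $T$ is a point, and $F$-purity at $t_\mu$ when $X=T$.

\section{Ogus's result}\label{Sec_Ogus}

The only arithmetic fact we need is the following theorem.
It is essentially due to Serre for curves, and to Ogus \cite{Ogus}, Joshi and Rajan \cite{JR}, and Bogomolov and Zarhin \cite{BZ} for surfaces.
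Devin \cite{Dev} uses the same argument for point counts modulo $p$.
We recall the proof because we need a congruence condition on $p$.

\begin{theo}\label{Th_Ogus}
Let $V$ be a smooth projective variety of dimension $e\leq2$ with $h^e(V,\OO_V)=1$, and let $N\geq1$.
The set of $\mu$ such that $p\equiv1\pmod N$ and $V_\mu$ is weakly ordinary is dense.
\end{theo}

\begin{proof}
We may suppose $e\geq1$.
It is enough to find one such $\mu$ after an arbitrary localization of $\Lambda$.
So we may suppose that the Hodge and de Rham cohomology groups of the model are free.
Choose a homomorphism from $\Lambda$ to a number field $k$.
Let $b$ be the $e$-th Betti number of $V$ and let $\ell>2b$ be a prime.
Enlarge $k$ so that it contains the $\ell N$-th roots of unity, and so that $\Gal(\bar k/k)$ acts trivially modulo $\ell$ on a stable lattice in $H^e(V_{\bar k},\Q_\ell)$.

All but finitely many primes $\mathfrak p$ of $k$ of degree one define a point $\mu$ with $\F=\F_p$ and $p\equiv1\pmod{\ell N}$.
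Let $a_{\mathfrak p}$ be the trace of geometric Frobenius on $H^e(V_{\bar k},\Q_\ell)$.
By the Weil conjectures and the choice of $k$,
$$a_{\mathfrak p}\in\Z,\qquad |a_{\mathfrak p}|\leq bp^{e/2},\qquad a_{\mathfrak p}\equiv b\pmod\ell.$$
By \cite{KaMe}, $a_{\mathfrak p}$ is also the trace on crystalline cohomology.
Its class modulo $p$ is therefore the trace of Frobenius on $H^e_{\dR}(V_\mu)$, which equals the trace on $H^e(V_\mu,\OO)$.

Suppose $V_\mu$ is not weakly ordinary.
Then $a_{\mathfrak p}=pc$ with $|c|\leq b$ and $c\equiv b\pmod\ell$.
Hence $a_{\mathfrak p}=bp$, and so $e=2$.
If this holds for all the primes $\mathfrak p$ considered, Chebotarev's theorem shows that the character of $H^2(V_{\bar k},\Q_\ell(1))$ is constant.
The semisimplification of this representation is then trivial.
The Hodge--Tate decomposition \cite{Fal} gives $H^2(V,\OO_V)=0$, a contradiction.
\end{proof}

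If $V$ has canonical singularities, then $V$ and a resolution of $V$ have the same groups $H^i(\OO)$, and this persists for general $\mu$ compatibly with Frobenius.
So Theorem~\ref{Th_Ogus} applies to every projective $V$ of dimension at most $2$ with canonical singularities and $K_V\sim0$.

\section{Proof of the main result}\label{Sec_main}

Theorem~\ref{Th_Ogus} will be applied to a fibre of a fibration.
The next theorem transfers the information to the total space.

\begin{theo}\label{Th_key}
Let $g:Y\to Z$ be a contraction, where $Y$ is smooth and $Z$ is projective over an affine variety.
Suppose that the general fibre of $g$ has geometric genus one.
Let $A$ be an ample $\Q$-Cartier $\Q$-divisor on $Z$, and let $\omega$ be a non-zero rational top form on $Y$ such that
\begin{equation}\label{eq_klt}
\ord_P\omega+\ord_Pg^*A>-1\quad\text{for every prime divisor $P$ over $Y$.}
\end{equation}
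Then the following holds for general $\mu$.
If the generic fibre of $g_\mu$ is weakly ordinary, there is a rational function $u$ on $Z_\mu$ with
$$\dv u+(p-1)A\geq0\qquad\text{and}\qquad C(u\omega)=\omega.$$
\end{theo}

When $g$ is birational, this is essentially the surjectivity statement of Hara \cite{Hara} and Mehta and Srinivas \cite{MeS}.
The proof is given in Section~\ref{Sec_key}.

\subsection{Proof of Theorems \ref{Th_main} and \ref{Th_reduction}}

We first treat klt pairs with semiample anti-log-canonical divisor.

\begin{prop}\label{Prop_klt}
Let $(W,B)$ be a klt pair with standard coefficients, and let $f:W\to S$ be a contraction with $S$ projective over an affine variety.
Let $A$ be an ample $\Q$-divisor on $S$ with $NA$ Cartier, and let $\sigma$ be a rational $N$-canonical form on $W$ with
$$\dv\sigma+NB=-Nf^*A.$$
There is a projective variety $V$ of dimension $\dim W-\dim S$, with canonical singularities and $K_V\sim0$, which has the following property.
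For general $\mu$, if $p\equiv1\pmod N$ and $V_\mu$ is weakly ordinary, then there is $u\in H^0(S_\mu,(p-1)A)$ such that $\theta=u\sigma^{(1-p)/N}$ satisfies $\varphi_\theta(1)=1$.
\end{prop}

\begin{proof}
Let $r$ be the least positive integer such that $r(K_W+B)$ restricts to a principal divisor on the generic fibre of $f$.
Then $r$ divides $N$.
Choose a rational $r$-canonical form $\sigma_0$ such that $\dv\sigma_0+rB$ is vertical.
The function $w=\sigma/\sigma_0^{N/r}$ has vertical divisor, so it lies in $\CC(S)$.
With $A_0=A+\frac1N\dv w$ we get
$$\dv\sigma_0+rB=-rf^*A_0.$$

Write $\sigma_0=y\alpha^r$ with $\alpha$ a rational top form.
Let $W'$ be the normalization of $W$ in $\CC(W)(y^{1/r})$, and put $\omega=y^{1/r}\alpha$.
A divisor on the generic fibre which becomes principal over the algebraic closure of $\CC(S)$ is already principal.
So the minimality of $r$ and Kummer theory show that $W'\to W$ has degree $r$ and that $W'\to S$ has geometrically irreducible generic fibre.
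Let $Y\to W'$ be a projective resolution which is an isomorphism over the smooth locus, and let $g:Y\to S$ be the induced contraction.

Let $P'$ be a prime divisor over $Y$, lying with ramification index $j$ above a prime divisor $P$ over $W$.
By the Hurwitz formula (see \cite[Prop.~5.20]{KM}), the number $\ord_{P'}\omega+\ord_{P'}g^*A_0+1$ is $j$ times the log discrepancy of $P$ for $(W,B)$.
Hence \eqref{eq_klt} holds for $\omega$ and $A_0$.
Now let $P$ be a horizontal divisor on $W$, with coefficient $1-1/m$ in $B$.
Then $\ord_P\sigma_0=-r+r/m$, so $j=m$ and $\ord_{P'}\omega=0$.
Thus a general fibre $V$ of $W'\to S$ is klt with $K_V\sim0$, and so it has canonical singularities.
The corresponding fibre of $g$ is a resolution of $V$ and has geometric genus one.

Near this fibre, the top direct image of $\OO_Y$ is a line bundle whose formation commutes with base change.
So if $V_\mu$ is weakly ordinary, the generic fibre of $g_\mu$ is weakly ordinary too.
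Theorem~\ref{Th_key} then gives $u_0$ with $\dv u_0+(p-1)A_0\geq0$ and $C(u_0\omega)=\omega$.
Put
\begin{equation}\label{eq_theta}
\theta=u_0\sigma_0^{(1-p)/r}.
\end{equation}
Its pull-back to the separable cover $Y_\mu$ is $u_0\omega^{1-p}$, so $\varphi_\theta(1)=1$.
It remains to take $u=u_0w^{(p-1)/N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_reduction}]
\emph{Step 1: a model with semiample anti-log-canonical divisor.}
This step is a standard device of the theory of complements (see \cite{PS}).
Let $(X_1,\Delta_1)$ be a $\Q$-factorial dlt model of $(X,\Delta)$.
Let $B_1$ be the coefficientwise maximum of $\lfloor\Delta_1\rfloor$ and the strict transform of $B$, and put $\Gamma_1=\Delta_1-B_1\geq0$.
The components of $\Gamma_1$ have coefficient less than $1$ in $\Delta_1$.
So $(X_1,\Delta_1+\varepsilon\Gamma_1)$ is dlt for a small rational $\varepsilon>0$, and
$$K_{X_1}+\Delta_1+\varepsilon\Gamma_1\sim_\Q\varepsilon\Gamma_1.$$
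By assumption this pair has a good minimal model over $T$.
A minimal model program with scaling reaches one \cite[Sec.~2]{HX}; call it $X_1\dashrightarrow X'$.
We denote push-forwards to $X'$ by a prime.
The pairs $(X',\Delta')$ and $(X',B')$ are dlt and have the same strata, and $-(K_{X'}+B')\sim_\Q\Gamma'$ is semiample.
So there are a contraction $f:X'\to Z$ over $T$ and an ample $\Q$-divisor $A$ on $Z$ with
$$-(K_{X'}+B')\sim_\Q f^*A.$$

It is enough to prove (i) for $(X',B')$.
To see this, represent all canonical divisors by one rational top form $\alpha$, and let $\pi_1,\pi_2$ be the maps from a common resolution to $X_1$ and $X'$.
Since $K_{X_1}+\Delta_1\sim_\Q0$, the pairs $(X_1,\Delta_1)$ and $(X',\Delta')$ are crepant.
The negativity of the minimal model program gives $\pi_1^*\Gamma_1\geq\pi_2^*\Gamma'$.
Therefore
$$\pi_1^*(K_{X_1}+B_1)\leq\pi_2^*(K_{X'}+B'),$$
and this persists for general $\mu$.
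For $\theta=y\alpha^{1-p}$, the condition $\dv\theta\geq(p-1)B'$ reads $\dv y\geq(p-1)(K_{X'}+B')$.
Pulling it back by $\pi_2$ and pushing it forward to $X_\mu$ gives $\dv\theta\geq(p-1)B$ on $X_\mu$.
The function $\varphi_\theta(1)$ is the same on both models.

\smallskip
\emph{Step 2: a minimal stratum.}
Let $W$ be minimal among the strata of $(X',B')$ whose image in $T$ contains $t$.
After shrinking $T$, we may suppose that $W$ contains no smaller stratum.
Such minimal strata are birational to each other on all crepant dlt models \cite[Sec.~2]{KolS}.
So $\dim W$ is the coregularity of $(X,\Delta)$ over $t$.
By adjunction \cite[Ch.~4]{KolB}, $W$ is normal and carries a klt pair $(W,B_W)$ with standard coefficients.

Put $S_0=f(W)$ and let $W\to S\to S_0$ be the Stein factorization.
Choose $A$ in its $\Q$-linear equivalence class so that its support does not contain $S_0$.
Choose an even and sufficiently divisible $N$, and a rational $N$-canonical form $\sigma$ on $X'$ with $\dv\sigma+NB'=-Nf^*A$.
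Its Poincar\'e residue $\sigma_W$ along $W$ satisfies
$$\dv\sigma_W+NB_W=-N(f|_W)^*A.$$
We use two facts about lc centres of the crepant log structure $f:(X',B')\to Z$. Both are trivial if $W=X'$.
\begin{itemize}
\item The variety $S_0$ is a minimal lc centre of this structure \cite[Sec.~2]{KolS}. Hence it is normal \cite[Prop.~4.8]{Amb}.
\item The cover $S\to S_0$ is Galois, and each $\gamma\in\Gal(S/S_0)$ is induced by a birational self-map of $W$ which fixes $\sigma_W$.
This is Koll\'ar's theorem on sources and springs: the self-maps are given by $\mathbb{P}^1$-links \cite[Sec.~4]{KolS}, and these preserve residues of even order \cite[Sec.~3]{KolS}.
\end{itemize}

Let $V$ be the variety given by Proposition~\ref{Prop_klt} for $W\to S$.
Then $\dim V\leq\dim W$, which is (ii).
If $T$ is a point and $(X,\Delta)$ is klt, then $X_1\to X$ is small, $W=X'$ and $\dim Z=\kappa(\Gamma_1)=\kappa(-K_X-B)$. This is (iii).

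\smallskip
\emph{Step 3: extending the splitting.}
Let $\mu$ be general with $p\equiv1\pmod N$ and $V_\mu$ weakly ordinary.
For $u\in H^0(S_\mu,(p-1)A)$, write $\lambda(u)=\varphi_\theta(1)$, where $\theta=u\sigma_W^{(1-p)/N}$.
The map $\lambda$ is additive.
By the second fact above, $\lambda(\gamma^*u)=1$ whenever $\lambda(u)=1$.
Proposition~\ref{Prop_klt} gives a section $u$ with $\lambda(u)=1$.
We replace it by its average over $\Gal(S/S_0)$, whose order is prime to $p$.
As $S_{0,\mu}$ is normal, $u$ now lies in $H^0(S_{0,\mu},(p-1)A)$.

By Serre vanishing for the ideal sheaf of $S_0$ on the model over $\Lambda$, the restriction map
$$H^0(Z_\mu,(p-1)A)\to H^0(S_{0,\mu},(p-1)A)$$
is surjective once $p$ exceeds a constant.
Lift $u$ to $\tilde u$, and put $\theta=\tilde u\sigma^{(1-p)/N}$ on $X'_\mu$.
Then $\dv\theta\geq(p-1)B'$, so $\varphi_\theta(1)\in\OO(T_\mu)$.

At the generic point of $W$ the pair $(X',B')$ has simple normal crossings, and $W$ is the intersection of the components $x_1=0,\dots,x_c=0$ of $B'$.
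Complete the $x_i$ to \'etale coordinates $x_1,\dots,x_n$, and put
$$\alpha=\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_c}{x_c}\wedge\dd x_{c+1}\wedge\dots\wedge\dd x_n.$$
Then $\theta=y\alpha^{1-p}$ with $y$ regular, and $u\sigma_W^{(1-p)/N}=y|_W\,\alpha_W^{1-p}$, where $\alpha_W$ is the residue of $\alpha$.
Since $C$ commutes with residues, $\varphi_\theta(1)$ restricts to $\lambda(u)=1$ on $W_\mu$.
The image of $W_\mu$ contains $t_\mu$, so $\varphi_\theta(1)$ does not vanish at $t_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_main}]
Take $T$ to be a point and $B=0$.
The good minimal model needed in Step 1 exists by \cite{KMM} in cases (a) and (b).
In case (c) the pair $(X_1,\Delta_1+\varepsilon\Gamma_1)$ is klt of Kodaira dimension $\kappa(-K_X)$, and it exists by \cite{Fil}.
In each case, parts (ii) and (iii) of Theorem~\ref{Th_reduction} give $\dim V\leq2$.
We conclude by Theorem~\ref{Th_Ogus}.
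\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_general}]
Part (i) follows from Theorems~\ref{Th_reduction} and~\ref{Th_Ogus}.

For (ii), assume the first statement.
Take $V$ and $N$ as in Theorem~\ref{Th_reduction}; we may suppose $N\geq3$.
Let $V'\subset\mathbb{P}^{N-1}$ be the Fermat hypersurface of degree $N$.
It is weakly ordinary only if $(x_1\cdots x_N)^{p-1}$ occurs in $(\sum x_i^N)^{p-1}$, and this forces $p\equiv1\pmod N$.
Applying the first statement to $V\times V'$ gives a dense set of $\mu$ which satisfy both conditions of Theorem~\ref{Th_reduction}(i).
The second and third statements follow.

Conversely, Frobenius is injective on $H^i(\OO)$ for a globally $F$-split variety, so the second statement implies the first.
So does the third, because a cone over $V$ is lc and its $F$-purity at the vertex implies that $V_\mu$ is globally $F$-split.
\end{proof}

\subsection{Proof of Theorem \ref{Th_key}}\label{Sec_key}

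We may suppose that $Z$ is projective.
Indeed, a multiple of $A$ embeds $Z$ as a closed subvariety of some $\mathbb{A}^a\times\mathbb{P}^b$.
Let $\bar Z$ be the normalization of its closure in $\mathbb{P}^a\times\mathbb{P}^b$, and compactify $Y$ smoothly over $\bar Z$.
Extend $A$ to $\bar Z$ as a rational multiple of a divisor in the class $\OO(0,1)$.
Then add $c$ times the pull-back of the hyperplane at infinity of $\mathbb{P}^a$.
The result is ample for $c>0$.
It satisfies \eqref{eq_klt} for large $c$, since this condition can be checked on one log resolution.

Put $n=\dim Y$, $d=\dim Z$ and $e=n-d$.
If $d=0$, then $C(\omega)$ is a non-zero multiple of $\omega$ and a constant $u$ will do. We suppose $d\geq1$.

\subsubsection{The Gauss--Manin connection}
Let $U=\Spec R$ be a dense open subset of $Z$, disjoint from the support of $A$, with \'etale coordinates $z_1,\dots,z_d$, and over which $g$ is smooth.
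Write $\partial_i=\partial/\partial z_i$, $\dd z=\dd z_1\wedge\dots\wedge\dd z_d$ and $\mathcal{D}=R\langle\partial_1,\dots,\partial_d\rangle$.
Let
$$H=H^e_{\dR}(Y_U/U),$$
and let $\nabla_i$ be the action of $\partial_i$ on $H$.
This connection is regular, and it is semisimple by \cite[Th.~4.2.6]{De71}.
So we can write
\begin{equation}\label{eq_isotypic}
H=\bigoplus_jH_j\otimes\CC^{m_j},\qquad\mathfrak{A}:=\End_\nabla(H)=\prod_jM_{m_j}(\CC),
\end{equation}
where the $H_j$ are simple and pairwise non-isomorphic.

By \eqref{eq_klt}, $\omega$ is regular on $Y_U$. We write $\omega=\dd z\wedge\omega_0$, where $\omega_0\in H^0(Y_U,\Omega^e_{Y/U})\subset H$.
We shrink $U$ so that $\omega_0$ generates $H^0(Y_U,\Omega^e_{Y/U})$, and so that the $H_j$ and all relative Hodge and de Rham cohomology modules are free.
We may also suppose that $U$ is the complement of an effective ample Cartier divisor $G$.
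We fix a basis $(v_k)$ of $H$.
After blowing up $Y$ above $G$, we may suppose that $E=(g^*G)_{\mathrm{red}}$ has simple normal crossings.

Choose a rational $\delta>0$ such that $A'=A-\delta G$ is ample and all coefficients of $\dv\omega+g^*A'$ on $Y$ are greater than $-1$.
Choose $\nu\geq1$ with $\nu A'$ Cartier, and put
$$M_p=\nu\lfloor p/\nu\rfloor A'.$$
This is a Cartier divisor supported on $G$. For every fixed $c$ one has
\begin{equation}\label{eq_room}
M_p+cG\leq(p-1)A\qquad\text{for all large }p.
\end{equation}
In what follows, $c_1,c_2,c_3$ are constants independent of $\mu$.

\subsubsection{A resolution of the de Rham complex}
Let $L_0,\dots,L_s$ be linearly equivalent effective ample divisors on $Y$ with empty intersection.
For $I\subset\{0,\dots,s\}$ put $L_I=\sum_{l\in I}L_l$.
For a fixed large integer $a$, put
$$\mathcal{P}^{i,j}=\bigoplus_{|I|=j+1}\Omega^i_Y(\log E)\bigl((a+i)L_I\bigr).$$
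With the exterior derivative and the \v{C}ech differential, this is a double complex.
For each $i$, the complex $\mathcal{P}^{i,\bullet}$ is a resolution of $\Omega^i_Y(\log E)$, because the Koszul complex of a family of sections without common zero is exact.
So the total complex $(\mathcal{P}^\bullet,\dd)$ is a resolution of $\Omega^\bullet_Y(\log E)$.
This remains true after twisting by any divisor supported on $E$.

We choose $a$ so that the higher direct images of the $\mathcal{P}^{i,j}$ under $g$ vanish.
Since $g$ is flat over $U$, the $R$-modules $P^i=H^0(Y_U,\mathcal{P}^i)$ are then finitely generated and projective.
For $\beta\in P^\bullet$ put $\epsilon_i(\beta)=\dd(z_i\beta)-z_i\,\dd\beta$. The maps $\epsilon_i$ are $R$-linear.

The open set $Y^\circ=Y_U\setminus L_0$ is affine. Put
$$H^\circ=H^e_{\dR}(Y^\circ/U)=\Omega^e_{Y/U}(Y^\circ)/\dd\Omega^{e-1}_{Y/U}(Y^\circ),$$
with its Gauss--Manin connection, and let $\res:H\to H^\circ$ be the restriction map.
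For $\beta\in P^n$, let $\beta_0$ be the component of $\beta$ indexed by $I=\{0\}$.
It is a regular $n$-form $\dd z\wedge\eta$ on $Y^\circ$, and we denote by $[\beta_0]$ the class of $\eta$ in $H^\circ$.

Our first lemma takes place in characteristic zero.
It replaces a cocycle on $Y_U$ by a section of $H$, without differentiating it.

\begin{lem}\label{Lm_homotopy}
There are $R$-linear maps $\pi:P^n\to H$ and $Q:P^{n+1}\to H^\circ$ such that, for every $\beta\in P^n$,
\begin{equation}\label{eq_homotopy}
[\beta_0]=\res\pi(\beta)+Q(\dd\beta)-\sum_i\nabla_iQ(\epsilon_i\beta).
\end{equation}
\end{lem}

\begin{proof}
We regard modules with connection as right $\mathcal{D}$-modules through $v\cdot\partial_i=-\nabla_iv$.
Consider the complex $\widetilde P=P^\bullet\otimes_R\mathcal{D}$ with differential
$$\tilde\dd(\beta\otimes\xi)=\dd\beta\otimes\xi+\sum_i\epsilon_i(\beta)\otimes\partial_i\xi.$$
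It is a bounded complex of projective right $\mathcal{D}$-modules.
It computes $R\Gamma(Y_U,\Omega^\bullet_Y\otimes_R\mathcal{D})$, which is the $\mathcal{D}$-module direct image of $\Omega^n_{Y_U}[-n]$ (see \cite[Sec.~1.5]{HTT}).
Its cohomology in degree $d+j$ is $H^j_{\dR}(Y_U/U)$.
The corresponding complex $\Omega^\bullet_Y(Y^\circ)\otimes_R\mathcal{D}$ for $Y^\circ$ lies in degrees at most $n$, and its cohomology in degree $n$ is $H^\circ$.
So restriction to $Y^\circ$ gives a map of complexes
$$\rho:\widetilde P\to H^\circ[-n],\qquad\rho(\beta\otimes1)=[\beta_0].$$

Cup product with $c_1(L_0)$ defines a morphism $\ell:\widetilde P[-2]\to\widetilde P$ in the derived category of right $\mathcal{D}$-modules.
One has $\rho\circ\ell=0$, because $c_1(L_0)$ vanishes on $Y^\circ$.
By the hard Lefschetz theorem on the fibres and Deligne's criterion \cite[Th.~1.5]{De68}, the complex $\widetilde P$ is the direct sum of its shifted cohomology modules.
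For $j\leq e$, choose a morphism $s_j:H^j_{\dR}(Y_U/U)[-d-j]\to\widetilde P$ which induces the identity in degree $d+j$.
For $j>e$, let $s_j$ be the appropriate shift of $\ell^{j-e}\circ s_{2e-j}$.
By hard Lefschetz again, the sum of the $s_j$ is an isomorphism.

Now $\rho\circ s_j=0$ for $j>e$, since $\rho\circ\ell=0$.
For $j<e$, the morphism $\rho\circ s_j$ lies in an Ext group of negative degree, so it vanishes too.
Finally $\rho\circ s_e=\res$.
Hence $\rho=\res\circ\,\tilde\pi$ in the derived category, where $\tilde\pi:\widetilde P\to H[-n]$ is the projection.
As $\widetilde P$ is a bounded complex of projectives, $\tilde\pi$ is represented by a map of complexes, and the equality holds up to homotopy.
That is, $\rho=\res\circ\,\tilde\pi+\widetilde Q\circ\tilde\dd$ in degree $n$, for some $\mathcal{D}$-linear map $\widetilde Q$.
Evaluating at $\beta\otimes1$ gives \eqref{eq_homotopy}.
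\end{proof}

The expression $Q(\dd\beta)-\sum_i\nabla_iQ(\epsilon_i\beta)$ is $R$-linear in $\beta$ by the Leibniz rule.
So \eqref{eq_homotopy} amounts to finitely many identities, one for each generator of $P^n$.
It therefore holds over $\Lambda$, and for general $\mu$.

\subsubsection{A solution in de Rham cohomology}
For general $\mu$, define an additive map
$$\tau:H^\circ_\mu\to\Omega^n(Y^\circ_\mu),\qquad\tau([\eta])=C(\dd z\wedge\eta).$$
It is well defined, because $\dd z\wedge\eta$ is exact when $\eta$ is relatively exact.
Moreover
\begin{equation}\label{eq_tau}
\tau\circ\nabla_i=0.
\end{equation}
Indeed, $\nabla_i$ acts on $\dd z\wedge\eta$ as the Lie derivative along a lift of $\partial_i$ to $Y^\circ_\mu$, and the Lie derivative of a top form is exact.

\begin{lem}\label{Lm_DI}
For general $\mu$ there is $v\in H_\mu$ with $\tau(\res v)=\omega$, whose coordinates in the basis $(v_k)$ lie in $H^0(Z_\mu,M_p+c_1G)$.
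\end{lem}

\begin{proof}
Put $D=\lfloor g^*M_p/p\rfloor$.
Since $M_p/p$ tends to $A'$, the coefficients of $\dv\omega+g^*M_p/p$ are greater than $-1$ for large $p$.
Hence $\dv\omega+E+D\geq0$, that is, $\omega$ is a global section of $\Omega^n(\log E)(D)$.

The pair $(Y_\mu,E_\mu)$ lifts to $W_2(\F)$ because $\Lambda$ is smooth over $\Z$, and $p>n$.
By Deligne and Illusie \cite[4.2]{DI}, the complex $F_*\Omega^\bullet(\log E)$ is the direct sum of its shifted cohomology sheaves.
So is its twist by $\OO(D)$, which is $F_*\bigl(\Omega^\bullet(\log E)(pD)\bigr)$.
Therefore the edge map
$$\mathbb{H}^n\bigl(Y_\mu,\Omega^\bullet(\log E)(pD)\bigr)\longrightarrow H^0\bigl(Y_\mu,\Omega^n(\log E)(D)\bigr),$$
which is given locally by $C$, is surjective.
Choose a preimage of $\omega$.
As $pD\leq g^*M_p$, it defines a class in $\mathbb{H}^n(Y_\mu,\Omega^\bullet(\log E)(g^*M_p))$.

By the choice of $a$ and Serre vanishing on $Z_\Lambda$, the sheaves $\mathcal{P}^{i}(g^*M_p)$ on $Y_\Lambda$ have no higher cohomology for large $p$.
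They are flat over $\Lambda$.
So they have no higher cohomology on $Y_\mu$, and their sections on $Y_\mu$ lift to $Y_\Lambda$.
Our class is thus represented by a cocycle $\beta\in H^0(Y_\mu,\mathcal{P}^n(g^*M_p))$.
Its restriction to $Y^\circ_\mu$ is represented by $\beta_0$, so $C(\beta_0)=\omega$.

Put $v=\pi(\beta)$.
Since $\dd\beta=0$, equations \eqref{eq_homotopy} and \eqref{eq_tau} give $\tau(\res v)=\tau([\beta_0])=\omega$.
Each coordinate of $\pi$ extends to a map $g_*\mathcal{P}^n\to\OO_Z(c_1G)$ defined over $\Lambda$.
Twisting this map by $\OO(M_p)$ gives the bound on $v$.
\end{proof}

\subsubsection{The fixed part}
Let $H'=\mathcal{D}\omega_0\subset H$ be the subconnection generated by $\omega_0$, and let $\varpi\in\mathfrak{A}$ be a projector onto $H'$.
If $v$ lay in $H'_\mu$, we could conclude by integration by parts.
In general $H'$ is smaller than $H$, for instance when the fibres have a constant factor.
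The next lemma deals with this, and it is the only place where weak ordinarity is used.
The tensor decomposition in its proof is a crystalline analogue of Deligne's decomposition of variations of Hodge structure \cite[Prop.~1.13]{De87}.

Let $\mathfrak{A}_\mu=\prod_jM_{m_j}(\F)$, acting on $H_\mu$ through the reduction of \eqref{eq_isotypic}.

\begin{lem}\label{Lm_fixed}
For general $\mu$, if the generic fibre of $g_\mu$ is weakly ordinary, there is $b\in\mathfrak{A}_\mu$ such that $\res(\varpi bv)=\res v$ for all $v\in H_\mu$.
\end{lem}

\begin{proof}
Let $Y^{(p)}$ be the pull-back of $Y_{U,\mu}$ by the Frobenius of $U_\mu$.
The relative Cartier operator \cite[Sec.~7]{Katz} gives an $R_\mu$-linear map
$$H_\mu\to H^0\bigl(Y^{(p)},\Omega^e_{Y^{(p)}/U_\mu}\bigr)=R_\mu\,\omega_0^{(p)},\qquad v\mapsto q(v)\,\omega_0^{(p)}.$$
On the affine scheme $Y^\circ_\mu$ this operator is injective on $H^\circ_\mu$. Hence
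\begin{equation}\label{eq_kernel}
\res v=0\iff q(v)=0.
\end{equation}
So we look for $b$ with $q\circ\varpi b=q$.
By Serre duality, our hypothesis says that $q(\omega_0)\neq0$.

The Frobenius map $\bar\Phi:F^*H_\mu\to H_\mu$ factors as
$$F^*H_\mu\twoheadrightarrow H^e(Y^{(p)},\OO)\to H_\mu.$$
The middle module has rank one.
The second arrow is the transpose of the relative Cartier operator, for the Serre pairing and the Poincar\'e pairing $\langle\,,\rangle$.
As $q\neq0$, the map $\bar\Phi$ has rank one over the field $\F(Z_\mu)$, and $q=\langle x,\cdot\,\rangle$ for a generator $x$ of its image.
We claim that
\begin{equation}\label{eq_pure}
x=x_0\otimes w\quad\text{with }x_0\in H_{j,\mu}\otimes\F(Z_\mu)\text{ and }w\in\F^{m_j},\text{ for one index }j.
\end{equation}

To prove this, let $\Sigma$ be a smooth projective compactification of $Y_U\times_UY_U$.
Restriction to the fibres, the K\"unneth projection onto $H\otimes H$ and Poincar\'e duality give a map
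$$\psi:H^{2e}_{\dR}(\Sigma)\to\mathfrak{A}.$$
It is surjective by the global invariant cycle theorem \cite[Th.~4.1.1]{De71}, and we spread it out over $\Lambda$.

Lift $\mu$ to a homomorphism $\Lambda\to W(\F)$, and let $\mathcal{K}=W(\F)[1/p]$.
Let $\widehat R$ be the $p$-adic completion of $R_\Lambda\otimes_\Lambda W(\F)$, with a lift $\phi$ of Frobenius.
We denote base change to $\widehat R$ by a hat.
The comparison with crystalline cohomology \cite[Sec.~7]{BO} gives a map $\Phi:\phi^*\widehat H\to\widehat H$ which lifts $\bar\Phi$.
It multiplies the Poincar\'e pairing by $p^e$, so it is invertible after inverting $p$.
The comparison also gives a Frobenius $\Phi_\Sigma$ on the de Rham cohomology of $\Sigma$ over $W(\F)$.
Crystalline Frobenius commutes with restriction and with cup products. Hence, for every class $\gamma$ of degree $2e$ on $\Sigma$,
$$\psi(\Phi_\Sigma\gamma)\circ\Phi=p^e\,\Phi\circ\phi^*\psi(\gamma).$$

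The algebra $\prod_jM_{m_j}(\mathcal{K})$ acts on both $\phi^*\widehat H[1/p]$ and $\widehat H[1/p]$.
Since $\psi$ is surjective, the last formula shows that conjugation by $\Phi$ is a $\mathcal{K}$-algebra automorphism of it.
This automorphism permutes the factors, say by $j\mapsto j'$.
By the Skolem--Noether theorem, it is given on the $j$-th factor by conjugation by a matrix $\Psi_j\in GL_{m_j}(\mathcal{K})$.
It follows that
$$\Phi=\bigoplus_j\Phi_j\otimes\Psi_j,\qquad\Phi_j:\phi^*\widehat H_j\to\widehat H_{j'}[1/p].$$
Scale $\Psi_j$ so that its entries lie in $W(\F)$ and one of them is a unit.
Then $\Phi_j$ is integral because $\Phi$ is.
Reducing modulo $p$, we obtain
$$1=\operatorname{rank}\bar\Phi=\sum_j\operatorname{rank}\bar\Phi_j\cdot\operatorname{rank}\bar\Psi_j.$$
So exactly one term is non-zero, and both its factors have rank one. This proves \eqref{eq_pure}.

By \eqref{eq_pure}, the left $\mathfrak{A}_\mu$-module $\mathfrak{A}_\mu x=x_0\otimes\F^{m_j}$ is simple.
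The Poincar\'e pairing is horizontal, so $\mathfrak{A}$ is stable under adjunction, and so is $\mathfrak{A}_\mu$ for general $\mu$.
Hence the right module $q\,\mathfrak{A}_\mu$ is simple.
Its element $q\circ\varpi$ is non-zero, since $q(\varpi\omega_0)=q(\omega_0)\neq0$.
So $q\circ\varpi$ generates it, and $q=q\circ\varpi b$ for some $b\in\mathfrak{A}_\mu$.
\end{proof}

\subsubsection{End of the proof}
In characteristic zero, choose operators $\xi_k\in\mathcal{D}$ with $\varpi v_k=\xi_k\omega_0$, and let $\xi_k^\dagger$ be their formal adjoints.
Let $\mu$ be general and suppose that the generic fibre of $g_\mu$ is weakly ordinary.
Take $v$ from Lemma~\ref{Lm_DI} and $b$ from Lemma~\ref{Lm_fixed}, and write $bv=\sum_ky_kv_k$.
The endomorphism $b$ is an $\F$-linear combination of finitely many matrices defined over $R_\Lambda$.
Hence $y_k\in H^0(Z_\mu,M_p+c_2G)$. Put
$$u=\sum_k\xi_k^\dagger(y_k)\in R_\mu.$$
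Integration by parts gives
$$\varpi bv=\sum_ky_k\,\xi_k\omega_0\equiv u\,\omega_0\quad\Bigl(\mathrm{mod}\ \sum_i\nabla_iH_\mu\Bigr).$$
By \eqref{eq_tau} and the two lemmas,
$$C(u\omega)=\tau(\res(u\omega_0))=\tau(\res(\varpi bv))=\tau(\res v)=\omega.$$

Finally, $Z$ is smooth at the generic points of $G$.
There the derivations $\partial_i$ and the coefficients of the $\xi_k^\dagger$ have poles of bounded order, uniformly in $\mu$.
So each $\xi_k^\dagger$ lowers the order of a function along a component of $G_\mu$ by a bounded amount.
Thus $u\in H^0(Z_\mu,M_p+c_3G)$, and \eqref{eq_room} gives $\dv u+(p-1)A\geq0$.
This proves Theorem~\ref{Th_key}.\qed

\section{Semiample anticanonical divisors}\label{Sec_semiample}

Theorem~\ref{Th_key} involves no congruence condition on $p$.
For smooth varieties with semiample anticanonical divisor, it therefore gives a criterion at every large prime.

\begin{proof}[Proof of Theorem \ref{Th_semiample}]
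Apply the construction in the proof of Proposition~\ref{Prop_klt} with $W=X$, $S=Z$ and $B=0$, and keep its notation.
Let $X_{\bar\eta}$ and $Y_{\bar\eta}$ be the geometric generic fibres of $f_\mu$ and $g_\mu$.
For general $\mu$ both are smooth and connected, and $Y_{\bar\eta}\to X_{\bar\eta}$ is the \'etale cyclic cover of degree $r$ defined by $\sigma_0$.
In particular the canonical class of $X_{\bar\eta}$ has order exactly $r$, and that of $Y_{\bar\eta}$ is trivial.
Since the cover is \'etale of degree prime to $p$, the variety $X_{\bar\eta}$ is globally $F$-split if and only if $Y_{\bar\eta}$ is.
This in turn holds if and only if $Y_{\bar\eta}$ is weakly ordinary \cite[Sec.~1.3]{BK}.

Suppose that $X_{\bar\eta}$ is globally $F$-split.
Then $(1-p)K_{X_{\bar\eta}}$ has a non-zero section, so $r$ divides $p-1$.
Theorem~\ref{Th_key} applies, and \eqref{eq_theta} defines a splitting of $X_\mu$.

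Conversely, let $\theta$ be a splitting of $X_\mu$.
It restricts to a non-zero section of $(1-p)K_{X_{\bar\eta}}$.
So $r$ divides $p-1$, and $\theta=u\sigma_0^{(1-p)/r}$ with $u\in\F(Z_\mu)$ and $C(u\omega)=\omega$.
If $Y_{\bar\eta}$ were not weakly ordinary, then $\res\omega_0=0$ by \eqref{eq_kernel}.
The form $u\omega$ would then be exact on a dense open set, and $C(u\omega)$ would vanish.
\end{proof}

\section{Concluding remarks and an explicit example}\label{Sec_remarks}

\subsection{A surface with no lc centre}
The following surface is not of Fano type, does not contract to a surface with $K\sim_\Q0$, and has no boundary with an lc centre.
So neither the Fano case, nor the case $K\sim_\Q0$, nor adjunction applies to it.

\begin{ex}
Let $g:Y\to\mathbb{P}^1$ be a rational elliptic surface with a section, with one fibre of type IV and eight nodal fibres.
Let $Y_1$ be a nodal fibre and $Y_2$ the fibre of type IV.
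We place them above $z=1$ and $z=2$, and we suppose that the fibre $Y_\infty$ is smooth.
Let $X$ be the blow-up of $Y$ at the singular points of $Y_1$ and $Y_2$, which have multiplicities $2$ and $3$. Then
$$-K_X\sim_\Q\tfrac16Y_\infty+\bigl(\tfrac12\widetilde Y_1+\tfrac13\widetilde Y_2\bigr),$$
where the strict transform $\widetilde Y_1$ is a $(-4)$-curve and $\widetilde Y_2$ consists of three disjoint $(-3)$-curves.
This is the Zariski decomposition, so $\kappa(-K_X)=1$.

Every effective $\Delta\sim_\Q-K_X$ is the sum of $\frac12\widetilde Y_1+\frac13\widetilde Y_2$ and of fibres with total coefficient $\frac16$.
The lc thresholds of $Y_1$ and $Y_2$ in $Y$ are $1$ and $\frac23$.
Since $\frac12+\frac16<1$ and $\frac13+\frac16<\frac23$, every such pair $(X,\Delta)$ is klt.

Apply Theorem~\ref{Th_key} to a form $\omega$ on $Y$ with $\dv\omega=-Y_\infty$ and to $A=[\infty]-\frac12[1]-\frac13[2]$.
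The $j$-invariant is not constant, so the generic fibre is ordinary for general $\mu$.
We obtain a splitting $\theta=u\omega^{1-p}$ of $Y_\mu$ with $\dv\theta\geq(p-1)(\frac12Y_1+\frac13Y_2)$.
It vanishes to order at least $p-1$ at the two points blown up, so it is regular on $X_\mu$.
Hence $X_\mu$ is globally $F$-split for general $\mu$.
\end{ex}

\subsection{What remains open}
Theorem~\ref{Th_main} leaves out the threefolds with $(X,\Delta)$ klt and $\kappa(-K_X)=0$.
For these, the variety $V$ of Theorem~\ref{Th_reduction} has dimension three.
This case includes abelian threefolds and Calabi--Yau threefolds, and we prove nothing about their ordinary primes.
The argument of Section~\ref{Sec_Ogus} fails for them, because $a_{\mathfrak p}/p$ is no longer bounded.

We also do not treat a prescribed boundary $B$ with arbitrary rational coefficients.
Standard coefficients are used in Proposition~\ref{Prop_klt} to ensure that the fibres of the cyclic cover have trivial canonical class.
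In particular, Theorem~\ref{Th_main} splits the variety $X_\mu$, and makes no claim about the pair $(X_\mu,\Delta_\mu)$.

\end{document}
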